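\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\hol}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}^1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}

\begin{document}

\title{Symplectic structures of smoothings of non-normal surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Catanese proved that two smoothings of a projective variety with isolated singularities are symplectomorphic if they lie in the same local smoothing components. We extend this to varieties with a double curve, in particular to surfaces with normal crossings in codimension one, under a numerical condition on that curve.

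For a semi-log-canonical surface which is a local complete intersection it suffices that $\T$ have degree $\geq 0$ on each double curve. Degree $\geq -1$ does not suffice.

For $\Q$-Gorenstein smoothings of semi-log-terminal surfaces no condition is needed, unless some double curve has $k>0$ pinch points and self-intersection $-2k$ on the normalization. In that case the conclusion can fail, and a finite set of signs determines the symplectic type.
\end{abstract}

\section{Introduction}

Two smoothings of the same projective variety $X_0$ need not be deformation equivalent, and one asks whether they are at least symplectomorphic. Catanese (\cite{cat02}, Theorem 1.2 and Remark 1.4) proved that they are if $X_0$ is a normal surface and, at each singular point, they belong to the same component of the local deformation space. The later version \cite{cat09} covers isolated singularities in any dimension. It also allows an equisingular deformation between the two central fibres, as is needed for Manetti's surfaces \cite{man}.

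The stable limits of surfaces of general type \cite{k-sb} are however often singular along curves. The local deformation spaces then have infinite dimension, and there is no Milnor fibre to cut out and glue back. The purpose of this note is to extend Catanese's theorem to this case.

Let $\Delta\subset\C$ be the disc of radius $2$. A \emph{smoothing} of $X_0\subset\PP^N$ is a flat family $\X\subset\PP^N\times\Delta$ with central fibre $X_0$ and all other fibres $X_t$ smooth. Its total space may be singular. Two smoothings $\X,\X'$ are \emph{symplectically isotopic} if $X:=X_1$ and $X':=X'_1$ are joined by a family of compact submanifolds of $\PP^N$ on which the Fubini--Study form $FS$ is symplectic. By the theorems of Ehresmann and Moser, $(X,FS)$ and $(X',FS)$ are then symplectomorphic.

\begin{df}
Let $X_0$ be reduced and projective, of pure dimension $n\geq2$. A \emph{crossing point}, respectively a \emph{pinch point}, is a point where $X_0$ is analytically isomorphic to the hypersurface germ in $\C^{n+1}$
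$$x_1^2+\dots+x_n^2=0,\qquad\text{respectively}\qquad x_1^2+\dots+x_{n-1}^2=zy^2 .$$
We call $X_0$ \emph{nodal} if all but finitely many of its singular points are crossing points.
\end{df}

Every semi-log-canonical surface is nodal. The \emph{double curve} $D$ is the one-dimensional part of $\Sing X_0$. Let $e$ be an irreducible component of $D$, with normalization $E$. The pull back to $E$ of $\T=\mathcal{E}xt^1(\Omega^1_{X_0},\hol_{X_0})$ is, modulo torsion, a line bundle $L_e$. We set
$$d(e):=\deg L_e,\qquad k(e):=\text{the number of pinch points on }e .$$
On a simple normal crossing surface, $d(e)$ is the sum of the two self-intersection numbers of $e$ and of the number of triple points on $e$ (cf.\ \cite{fr}).

\begin{df}
Two smoothings are \emph{linked} at $p\in X_0$ if their germs at $p$ are induced from one deformation of $(X_0,p)$ over an irreducible germ.

The \emph{defect} $c(p)$ of a point $p\in D$ is the least integer $c\geq0$ with the following property. Every deformation of $(X_0,p)$, over any germ $B$, extends to a deformation over $B\times(\C,0)$ whose Kodaira--Spencer class in the new direction vanishes to order at most $c$ on each branch of $D$ at $p$, as a section of the corresponding $L_e$.
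\end{df}

We shall prove that the defect is always finite. At a local complete intersection (l.c.i.) point it is zero, and any two smoothings are linked. Let $c(e)$ be the sum of the defects over the points of $E$, and put
$$\mu(e):=d(e)+k(e)-c(e).$$

\begin{teo}\label{main}
Let $\X,\X'$ be two smoothings of a nodal variety $X_0\subset\PP^N$. Assume that

1) they are linked at every point;

2) $\mu(e)\geq0$ for every component $e$ of $D$, and $\mu(e)>0$ if $k(e)>0$;

3) every point either lies on at most three branches of components with $\mu(e)=0$, or is the surface singularity $x_1x_2=x_3x_4=0$.

Then $\X$ and $\X'$ are symplectically isotopic. In particular $X$ and $X'$ are diffeomorphic, and $(X,FS)$ and $(X',FS)$ are symplectomorphic.
\end{teo}

If $D$ is empty, this is Catanese's theorem. If $d(e)>c(e)$ for all $e$, then 2) and 3) hold. So his statement remains true, for arbitrary singularities at the special points of $D$, once the degrees $d(e)$ exceed a bound depending only on those singularities. We make no assumption on the genus of $D$ or on the cohomology of $\T$ or of the tangent sheaf.

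\begin{cor}\label{lci}
Let $X_0\subset\PP^N$ be a semi-log-canonical l.c.i.\ surface with $d(e)\geq0$ for all $e$. Then all its smoothings are symplectically isotopic.
\end{cor}

The second half of Catanese's theorem concerns $\Q$-Gorenstein smoothings of quotient singularities. Their non-normal counterparts are the semi-log-terminal singularities. The non-normal ones which have a $\Q$-Gorenstein smoothing are the crossing points, the pinch points, and the \emph{orbifold crossings}
$$(xy=0)\subset\tfrac1\ell(1,-1,j),\qquad \gcd(j,\ell)=1$$
(\cite{k-sb}, 4.23 and Section 5). Let $\tilde e$ be the inverse image of $e$ in the normalization of the surface. We call $e$ \emph{exceptional} if $k(e)>0$ and $\tilde e^{\,2}=-2k(e)$.

\begin{teo}\label{slt}
Let $X_0\subset\PP^N$ be a semi-log-terminal surface. If $D$ has no exceptional component, then all $\Q$-Gorenstein smoothings of $X_0$ are symplectically isotopic. In general they fall into at most $\prod 2^{k(e)-1}$ symplectic isotopy classes, the product being taken over the exceptional components.
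\end{teo}

As in \cite{cat09}, the central fibre may also move.

\begin{teo}\label{moving}
Let $\X,\X'$ be smoothings of nodal varieties $X_0,X_0'$ which are the fibres $Z_0,Z_1$ of a family $\mathcal Z\subset\PP^N\times\Delta$, analytically trivial near each of its points. Assume that $\mu(e)>0$ for all $e$, and that $\X,\X'$ are linked under every isomorphism of a germ of $X_0$ with a germ of $X'_0$. Then $\X$ and $\X'$ are symplectically isotopic.
\end{teo}

One would like to keep only hypothesis 1) in Theorem \ref{main}. In the next section we show that this is impossible, even for simple normal crossing surfaces, and that neither inequality in 2) can be lowered by one.

Earlier symplectic results on non-isolated singularities concern mainly normal crossing varieties with trivial $\T$ and smooth total space: see Gompf's symplectic sum \cite{go} and its generalization by Tehrani, McLean and Zinger \cite{tmz}. The sheaf $\T$ and the existence of algebraic smoothings are studied in \cite{fr}, \cite{tz}, \cite{ffp}.

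Rana and Rollenske \cite{r-r} showed that the two families of Horikawa surfaces with $K^2=8l$, $l>2$, have common limits with only crossing and pinch points. For $l$ odd the two families are not diffeomorphic, so their work already shows that some hypothesis is needed. The double curve of their limits is exceptional, and by Theorem \ref{slt} this is the only way in which such a phenomenon can occur on a semi-log-terminal surface. For $l$ even the two families are symplectomorphic, as was shown in \cite{aak} by different methods.

From \cite{cat09} we take the idea of joining $X$ to $X'$ through submanifolds of $\PP^N$ with nearly complex tangent spaces, an idea which goes back to Donaldson \cite{don}.

\section{Three counterexamples and a question.}

\begin{teo}\label{sharp}
There are semi-log-canonical l.c.i.\ surfaces of each of the following kinds which have one smoothing diffeomorphic to $\PP^1\times\PP^1$ and another diffeomorphic to the Hirzebruch surface $\mathbb F_1$:

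i) a surface with only crossing and pinch points, whose double curve is irreducible with $d=-2$ and $k=2$;

ii) a simple normal crossing surface, with degrees $d=2,2,-2$;

iii) a surface without pinch points, with $d(e)\geq-1$ for all $e$.

\noindent All of them satisfy hypotheses 1) and 3) of Theorem \ref{main}.
\end{teo}

Example i) is an analogue for conic bundles of the construction in \cite{r-r}. It attains the bound of Theorem \ref{slt}.

\begin{proof}
Let $z_0,z_1$ be coordinates on $\PP^1$, let $V=\hol(-1)\oplus\hol\oplus\hol(1)$, and let $x_-,x_0,x_+$ be the projections onto the three summands. A nonzero quadratic form $V\to\hol$ defines a surface $S$ in the bundle $\PP(V)$ of lines in $V$, and $\T$ is the restriction of $\hol(S)$ to the singular scheme of $S$. The bundle $\hol(S)$ has degree $-2$ on the section $e=\{x_-=x_0=0\}$, and degree $2$ on the lines in the fibres.

i) The surface $S_1=\{x_0^2+z_0z_1x_-^2=0\}$ is singular exactly along $e$, and has two pinch points. Adding $t\,x_-x_+$ to the equation gives a smooth conic bundle in which $e$ has normal bundle $\hol(-1)$. This is $\mathbb F_1$.

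Now let $U_t$ be the family of extensions of $\hol(1)$ by $\hol(-1)$ with $U_0$ split and $U_t\cong\hol^2$ for $t\neq0$. Since $H^1(U_0^\vee)=0$, the basis $z_0x_-,z_1x_-$ of $H^0(U_0^\vee)$ extends to a basis $y_0,y_1$ of $H^0(U_t^\vee)$. The equation $x_0^2+y_0y_1=0$ in $\PP(\hol\oplus U_t)$ defines $S_1$ for $t=0$, and the product of $\PP^1$ with a smooth conic for $t\neq0$.

ii) Take $S_2=\{z_0x_0x_-=0\}$. If we add $\epsilon(x_0^2+z_1^2x_-^2)$ and complete the square, we obtain a surface isomorphic to $S_1$.

iii) Let $\PP^1$ degenerate, with smooth total space, to a union of two lines $\Gamma_1\cup\Gamma_2$. Extend $\hol(-2)$ and $\hol(-1)$ to line bundles $M_-,M_0$ of bidegrees $(-1,-1)$ and $(-1,0)$. Let the point $z_0=0$ specialize to a point of $\Gamma_1\setminus\Gamma_2$. The equation $z_0x_0x_-=0$ in $\PP(M_-\oplus M_0\oplus\hol)$ gives a flat degeneration of $S_2$ to a surface $S_3$. This surface has normal crossings, except at one point of type $x_1x_2=x_3x_4=0$.

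The section $e$ breaks into two curves, whose degrees are
$$(-1,-1)+(-1,0)+(1,0)=(-1,-1).$$
The remaining double curves are two lines in the plane $z_0=0$, with $d=2$, and two lines over $\Gamma_1\cap\Gamma_2$. On the latter $d=0$, because $L_e$ is generated by the smoothing of the node.

Each $S_j$ is a divisor of relative degree $2$ in a $\PP^2$-bundle over a curve, so $H^2(\hol_{S_j})=0$. Embed $S_j$ in $\PP^N$ so that $H^1(\hol_{S_j}(1))=0$. Both vanishings persist for nearby points of the Hilbert scheme, and they imply that every small deformation can be realized inside $\PP^N$. Hence $S_j$ lies in the closure of two connected components of the locus of smooth subschemes, one containing a copy of $\PP^1\times\PP^1$ and the other a copy of $\mathbb F_1$. Holomorphic arcs in these closures give the two smoothings.
\end{proof}

\begin{oss}
We do not know whether hypothesis 3) can be removed from Theorem \ref{main}. It is used only once, to choose certain logarithms compatibly. We have also not computed the defect of the degenerate cusps which are not l.c.i.
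\end{oss}

\section{Proofs of the theorems}

Along the double curve a smoothing has an equation of the form $q(x)=t^\nu\delta(z)+\dots$, where $\delta$ is a meromorphic section of $L_e$. We shall switch on a local deformation at each special point, and let it grow until it dominates $t^\nu\delta$. During this process the zeros of $\delta$ first leave the special points, and later some of them are absorbed by the poles. Hypothesis 2) guarantees that there are enough zeros. In between, the zeros travel along $D$ in a way which is not holomorphic, but which keeps the submanifold symplectic. The result no longer depends on the smoothing we started from.

\subsection*{Leading terms and local families}

At a crossing point take coordinates $(x,z)\in\C^n\times\C$ with $X_0=\{q=0\}$, where $q=\sum x_j^2$. By the Morse lemma with parameters, a deformation over a germ $(W,0)$ has a \emph{normal form} $q(x)=\Phi(z,w)$, with $\Phi(z,0)=0$. Let $\m$ be the maximal ideal of $\hol_{W,0}$.

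\begin{lem}\label{lead}
Let $I\subset\m$ be an ideal. If $q=\Phi$ and $q=\tilde\Phi$ are isomorphic deformations and $\tilde\Phi\equiv0$ modulo $I$, then $\Phi\equiv\tilde\Phi$ modulo $\m I$.
\end{lem}

\begin{proof}
There are an automorphism $\Psi$ of $\C^{n+1}\times W$ over $W$ and a unit $u$, congruent modulo $\m$ to the identity and to $1$, such that
$$(q-\tilde\Phi)\circ\Psi=u\,(q-\Phi).$$
Compare the ideals generated by each side and its partial derivatives in $x,z$. This gives $(x\circ\Psi)=(x,\Phi,\partial_z\Phi)$ modulo $I$. So, modulo $I$, the $x_j$ are combinations of the $x_j\circ\Psi$, by a matrix which is the identity at the origin. Hence $x_j\circ\Psi\in(x)+I$.

Now put $x=0$ in the displayed identity. Then $q\circ\Psi\equiv 0$ modulo $I^2$, and $\tilde\Phi\circ\Psi\equiv\tilde\Phi$ modulo $\m I$. The claim follows.
\end{proof}

Multiplying the equation of $X_0$ by a unit multiplies $\Phi$, modulo $\m I$, by the restriction of that unit to $D$. So the class of $\Phi$ is a section of $\T\otimes I/\m I$, independent of the coordinates.

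In particular a smoothing $\X$ has, along $e$, normal forms
$$\Phi=t^{\nu}\delta+O(t^{\nu+1}).$$
The \emph{order} $\nu=\nu_e\geq1$ is well defined, and the \emph{leading term} $\delta=\delta_e$ is a nonzero holomorphic section of $L_e$ over the set of crossing points of $e$.

The section $\delta$ is meromorphic on $E$. Indeed, the reductions of $\X$ modulo $t^j$ are algebraic, by GAGA. Take an affine open set $V\subset X_0$ whose singular locus is nonempty and consists of crossing points of $e$. If the reduction modulo $t^j$ is trivial over $V$, then the reduction modulo $t^{j+1}$ has a class in $H^0(V,\T)$, and is trivial if that class vanishes. By Lemma \ref{lead} the class is the coefficient of $t^j$ in $\Phi$. By induction on $j$, the section $\delta$ is such a class.

Objects attached to $\X'$ will carry a prime. Replacing $t$ by a power of $t$ changes neither the leading terms nor the conclusions we want.

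\begin{prop}\label{defect}
The defect $c(p)$ is finite. If $X_0$ is l.c.i.\ at $p$, then $c(p)=0$ and any two smoothings are linked at $p$.
\end{prop}

\begin{proof}
Suppose that $X_0$ is defined at $p$ by a regular sequence $F$. Its deformations are then exactly the perturbations of $F$. The smoothings $F+tR=0$ and $F+tR'=0$ are linked by $F+tR+t'R'=0$. A deformation $F_b=0$ extends to $F_b=av$, where $a\in\C$ and $v$ is a constant vector. The constant vectors generate $\T$, so a general $v$ generates $L_e$ on each branch.

In the general case we use the classical device of viewing a germ as a deformation of a hyperplane section. A general linear function $\zeta$ vanishing at $p$ is not a zero divisor on $X_0$ and is nonconstant on the branches of $D$. By Bertini's theorem its zero set has an isolated singularity at $p$. Let $V$ be the base of the semiuniversal deformation of this singularity. Fix an arc $\gamma_0:(\C,0)\to V$ inducing the family $\zeta:X_0\to\C$.

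Given a deformation of $(X_0,p)$ over $B$, extend $\zeta$ to its total space, which then becomes flat over $B\times\C$. By versality it is induced by a map $\gamma:B\times\C\to V$ extending $\gamma_0$. Let $\xi$ be a derivation of $\hol_V$, with flow $\varphi_a$. The family induced by $\varphi_a(\gamma(b,\zeta))$ is flat over the space of the $(b,a,\zeta)$, hence over the space of the $(b,a)$. It extends the given deformation, and its Kodaira--Spencer class $v_\xi$ in the direction $a$ depends only on $\gamma_0$ and $\xi$.

It remains to find $\xi$ such that $v_\xi$ vanishes identically on no branch. Take a point $\neq p$ of a branch, close to $p$. It is an ordinary double point of the fibre of $\zeta$ through it. By openness of versality (\cite{gls}, Section II.1.3), the family over $V$ is versal at this point. So $V$ is smooth at $\gamma_0(\zeta)$, and the family has a local equation $q(x)=f$, where $f$ is a function on $V$ with $df\neq0$. Near this point $v_\xi=(\xi f)\circ\gamma_0$. The sheaf of derivations is coherent, so generators of its stalk at the origin span the tangent space at $\gamma_0(\zeta)$. A general linear combination of them therefore works for all branches.
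\end{proof}

A \emph{bridge} at $p$ is a deformation $Y_w$ of $(X_0,p)$, with $w=(b,a)\in W=B\times\C$ and $B$ a normal germ, which induces $\X$ and $\X'$ along two arcs $(\beta(t),0)$ and $(\beta'(t),0)$. It must be of one of the following two kinds. Each kind comes with a function $s$ on $W$, and with a nonzero meromorphic germ $v_i$ of $L_e$ on each branch $i$ of $D$ at $p$.

\medskip
\emph{Ordinary bridges.} Here $s=a$, and $v_i$ is the restriction of the Kodaira--Spencer class in the direction $a$, which we require to be nonzero.

If the smoothings are linked at $p$, we normalize the base of the linking family. The two arcs lift to the normalization after $t$ is replaced by a power of $t$. By the definition of the defect, we obtain an ordinary bridge with $\ord v_i\leq c(p)$. If $p\notin D$, we take a family independent of $a$.

\medskip
\emph{Bridges at pinch points.} At a pinch point $\T=\C\{z\}\oplus\C y$. Finitely many changes of coordinates and of the equation, one for each power of $t$, therefore bring $\X$ to the form
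$$\textstyle\sum x_j^2-zy^2=\alpha(t)y+\gamma(z,t)+t^{\nu+1}R ,$$
and similarly for $\X'$. With $b=(t,t')$ and $A=a+\alpha(t)+\alpha'(t')$, the bridge is
$$\textstyle\sum x_j^2-zy^2=Ay+\gamma(z,t)+\gamma'(z,t')+t^{\nu+1}R+t'^{\,\nu'+1}R' .$$
We put $s=A^2-(\alpha+\alpha')^2$ and $v=-1/(4z)$. For $t'=0$ and $z\neq0$, completing the square gives $\Phi\equiv\gamma-A^2/(4z)$ modulo $t^{\nu+1}$. Setting $a=0$, we see that $u:=\delta/v$ is holomorphic at $z=0$ and that
\begin{equation}\label{alpha}
\alpha(t)^2=u(0)\,t^\nu+O(t^{\nu+1}).
\end{equation}

\medskip
For both kinds of bridge we have, on the punctured branch $i$,
\begin{equation}\label{key}
\Phi(z;\beta(t),a)\equiv t^\nu\delta+s\,v_i\quad\text{modulo }(t,a)\cdot(t^\nu,s),
\end{equation}
and likewise for $\beta'$. For ordinary bridges this is Taylor's formula. By Lemma \ref{lead} it holds for every choice of normal form.

We may assume that the bridge is embedded in $\PP^N\times W$, and that $Y_{(\beta(t),0)}=X_t$ and $Y_{(\beta'(t),0)}=X'_t$ near $p$. To see this, extend the affine coordinates of $\PP^N$ from $X_0$ to functions $\mathbf x$ on the bridge. On $\X$ and $\X'$ the actual coordinates are $\mathbf x+tf$ and $\mathbf x+tf'$, for some $f,f'$. Replace $B$ by $B\times\C^2$, with new coordinates $t,t'$, and replace the arcs by $(\beta(t),t,0)$ and $(\beta'(t),0,t)$. Now $\X$ and $\X'$ are closed subgerms of the bridge. Extend $f,f'$ to the bridge, and embed it by $\mathbf x+tf+t'f'$.

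\medskip
Fix a finite set $P\subset\Sing X_0$ which meets every $e$, contains all singular points other than crossing points, and contains the zeros of all $\delta_e,\delta'_e$. Fix a bridge at each $p\in P$, ordinary unless $p$ is a pinch point.

The points $i$ of the curves $E$ lying over $P$ are called \emph{punctures}. We choose a local coordinate $z_i$ at each of them, and let $E^\circ$ be their complement in $E$. We trivialize $L_e$ on the open Riemann surface $E^\circ$, and regard sections as functions. Put
$$u_i=\delta_e/v_i,\qquad m_i=\ord u_i,\qquad \mu^*(e)=d(e)-\sum_{i\in E}\ord v_i .$$
Since $\delta_e$ has no zeros on $E^\circ$,
\begin{equation}\label{sum}
\textstyle\sum_{i\in E}m_i=\mu^*(e).
\end{equation}
Call $e$ \emph{rigid} for $\X$ if all its $m_i$ vanish, and \emph{doubly rigid} if it is rigid for both smoothings. In the latter case $\delta'_e=\kappa_e\delta_e$ for a constant $\kappa_e\neq0$.

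All the theorems will follow from the next statement and its proof.

\begin{prop}\label{crit}
Assume that $\mu^*(e)\geq0$ for all $e$, and that each $e$ containing a pinch point has $\mu^*(e)>0$ or is doubly rigid. Assume that, for the punctures of the doubly rigid components, there are logarithms $\Lambda_i$ of $u_i(0)$ and $\Lambda'_i$ of $u'_i(0)$ such that

a) $\Lambda'_i-\Lambda_i$ is the same for all punctures of a given component;

b) $\Lambda_i$ depends only on the point $p$ under $i$ and on the pair $(\nu_e,u_i(0))$, and likewise for $\Lambda'_i$;

c) at a pinch point, $\exp(\Lambda_i/2)$ and $\exp(\Lambda'_i/2)$ are the leading coefficients of $\alpha$ and $\alpha'$.

Then $\X$ and $\X'$ are symplectically isotopic.
\end{prop}

\subsection*{Moving zeros along the double curve}

A smooth complex function on $E^\circ$ is called \emph{positive} if it has finitely many zeros, and near each of them it is the product of a holomorphic coordinate and a nowhere vanishing smooth function. At its zeros $\db\sigma=0$ and $\partial\sigma\neq0$. Families of functions are understood to be continuous, with all derivatives, on compact sets. By the \emph{$\rho$-discs} we mean the sets $0<|z_i|\leq\rho$.

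\begin{lem}\label{zeros}
Let $\sigma_0,\sigma_1$ be positive, and let $\sigma_0$ have at least one zero. Let $\phi_\lambda$ be a homotopy, through nowhere vanishing functions, between their restrictions to the $2\rho$-discs. Then $\sigma_0$ and $\sigma_1$ are joined by positive functions which equal $\phi_\lambda$ on the $\rho$-discs.
\end{lem}

\begin{proof}
Let $\psi$ be a cut-off function supported in the $2\rho$-discs and equal to $1$ on the $\rho$-discs. Put $f_\lambda=\exp(\psi\log(\phi_\lambda/\phi_0))$. It suffices to join $\sigma_0$ to $\sigma_1/f_1$ by a homotopy which is constant on the $\rho$-discs, and then to multiply by $f_\lambda$. So we may assume that $\sigma_0=\sigma_1$ on the $\rho$-discs. The two functions then have the same number of zeros.

Let $F$ be the closure of the complement of the $\rho$-discs in $E^\circ$. Composing $\sigma_0$ with an isotopy supported in the interior of $F$ and holomorphic near the zeros, we make the zeros of $\sigma_0$ and $\sigma_1$ coincide. Now $\sigma_1/\sigma_0$ is a smooth map $(F,\partial F)\to(\C^*,1)$, so it has a class in $H^1(F,\partial F;\Z)$.

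Dragging one zero around a loop changes this class by the Poincar\'e dual of the loop, up to sign. Since $H^1(F,\partial F;\Z)\cong H_1(F;\Z)$, we can make the class vanish. Then $\sigma_1=\sigma_0\exp(l)$ with $l=0$ on the $\rho$-discs, and $\sigma_0\exp(\lambda l)$ completes the homotopy.
\end{proof}

From now on the hypotheses of Proposition \ref{crit} are in force. Extend the choice of the $\Lambda_i$ to all punctures with $m_i=0$, preserving b).

For each $p$ and $\nu$ choose a continuous function $\omega_{p,\nu}:[0,\infty]\to\C$, with compact support in $(0,\infty)$, with the following property. For every puncture $i$ over $p$ with $\nu_e=\nu$ and $m_i=0$, the path
\begin{equation}\label{log}
r\longmapsto\frac{u_i(0)+r\exp\omega_{p,\nu}(r)}{1+r},\qquad 0\leq r\leq\infty,
\end{equation}
avoids $0$ and has a continuous logarithm going from $\Lambda_i$ to $0$.

To find $\omega_{p,\nu}$, first push the positive real ray off the finitely many points $-u_i(0)$. Then insert loops into it, each winding around one of these points and around neither the other points nor the origin. Such a loop changes the end value of the logarithm by $\pm2\pi\sqrt{-1}$ for that point only. By b) the requirements are consistent. We take $\omega_{p,\nu}=0$ if there is no such puncture.

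\begin{lem}\label{models}
For $\rho$ small there is on each $E^\circ$ a family of positive functions $\sigma_r$, $0\leq r\leq\infty$, such that $\sigma_0=\delta$ and
\begin{equation}\label{model}
\sigma_r=\frac{\delta+r\exp(\omega_{p,\nu}(r))\,v_i}{1+r}\qquad\text{on the $\rho$-discs.}
\end{equation}
There is a similar family $\sigma'_r$ for $\X'$, and the two can be chosen so that $\sigma_\infty$ and $\sigma'_\infty$ are joined by positive functions equal to $v_i$ on the $\rho$-discs.
\end{lem}

\begin{proof}
Let $\psi_i$ denote a cut-off function, equal to $1$ near $i$ and with sufficiently small support.

\emph{Suppose that $e$ is rigid.} On the support of $\psi_i$, the quotient of the right hand side of (\ref{model}) by $\delta$ never vanishes. Let $l_{i,r}$ be its continuous logarithm with $l_{i,0}=0$, and put $\sigma_r=\delta\exp(\sum\psi_il_{i,r})$. By (\ref{log}),
$$\textstyle\sigma_\infty=\delta\exp(-\sum\psi_i\log u_i),\qquad\text{where }\log u_i(0)=\Lambda_i .$$
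If $e$ is doubly rigid, let $\Lambda$ be the common value in a). It is a logarithm of $\kappa_e$, so $\sigma'_\infty=\sigma_\infty\exp((1-\sum\psi_i)\Lambda)$. Scaling the exponent gives the required homotopy.

\emph{Suppose that $e$ is not rigid.} Since $\mu^*(e)\geq0$, there are positive functions equal to $v_i$ near the punctures, and they have $\mu^*(e)$ zeros. We show that any of them can be taken as $\sigma_\infty$. This will finish the proof, because we can then arrange $\sigma_\infty=\sigma'_\infty$ whenever $e$ is not doubly rigid.

Take the supports of the $\psi_i$ so small that on them, away from the punctures, $\sigma_\infty=v_i\neq0$, and $du_i\neq0$ if $m_i\neq0$. For $r_1$ small and $r_2$ large put
$$\sigma_r=\frac{\delta+r\sum\psi_iv_i}{1+r}\quad(r\leq r_1),\qquad
\sigma_r=\frac{r\sigma_\infty+\sum\psi_i\delta}{1+r}\quad(r\geq r_2).$$
These functions have no zeros where $0<\psi_i<1$. Where $\psi_i=1$, their zeros are the solutions of $u_i=-r$, which are simple. So they are positive.

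By (\ref{sum}) some $m_i$ is positive, and therefore $\sigma_{r_1}$ has a zero. For $r_1\leq r\leq r_2$, the numbers $r\exp\omega_{p,\nu}(r)$ stay in a compact subset of $\C^*$ which avoids $-u_i(0)\in\PP^1$. Hence, for $\rho$ small, the right hand side of (\ref{model}) has no zeros on the $2\rho$-discs for these $r$. Lemma \ref{zeros} now provides $\sigma_r$ for $r_1\leq r\leq r_2$.
\end{proof}

\subsection*{Glueing}

Fix representatives of the bridges on disjoint neighbourhoods of the points of $P$, and take $\rho$ so small that these contain the $\rho$-discs. Choose small open balls $U_p$ around the points $p\in P$, whose closures meet $\Sing X_0$ only in $p$ and in the discs $|z_i|<\rho/2$.

Remove from $E$ small open discs around the punctures, with closures lying in the balls, and call $K=K_e$ the remaining compact surface. Put $K_i=K\cap\{|z_i|\leq\rho\}$. Let $\chi_i$ be a cut-off function equal to $1$ for $|z_i|\leq\rho/2$ and supported in $|z_i|<\rho$, and put $\chi=1-\sum\chi_i$.

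The curve $E^\circ$ is Stein, and all holomorphic vector bundles on it are trivial. By the theorems of Siu and Docquier--Grauert (\cite{for}, Chapter 3), a Stein neighbourhood of $E^\circ$ in $\PP^N$ is identified with a neighbourhood of the zero section in $E^\circ\times\C^{N-1}$.

The conormal bundle of $X_0$, restricted to $E^\circ$, maps to the conormal bundle of $E^\circ$ with constant rank $N-n-1$ and with kernel $L_e^\vee$. Lift an adapted frame by Cartan's Theorem B. This gives generators $G_0=(g,h)$ of the ideal of $X_0$ near $E^\circ$ with the following properties. On each fibre of the projection to $E^\circ$, the map $h$ is a submersion to $\C^{N-n-1}$, and $g$ restricted to $\{h=0\}$ has a nondegenerate critical point at the origin. Moreover the deformation $g=\epsilon$, $h=0$ is the chosen generator of $L_e$.

Let the \emph{tube} $T_e$ be the product of $K_e$ with a small closed ball. We take the tubes so thin that they are disjoint, that the part over $K_i$ lies in the domain of the bridge, and that they meet the closed balls $\overline U_p$ only over the discs $|z_i|<\rho/2$.

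Suppose that $G$ is a smooth map on $T_e$, holomorphic on the fibres and close to $G_0$. On the fibre over $z\in K$, restrict its first component to the zero set of the others. This function has a unique critical point, and we let $-\Phi_G(z)$ be the critical value. For holomorphic families, $q=\Phi_G$ is a normal form.

By flatness and Theorem B, $G_0$ extends to equations $H_t$ of $X_t$ and $H'_t$ of $X'_t$ on $T_e$, and to equations $G_{i,w}$ of $Y_w$ over $K_i$. Along the two arcs $G_{i,w}$ equals $M_tH_t$ and $M'_{t'}H'_{t'}$, for matrices with $M_0=M'_0=1$. Since $t,t'$ are functions on $B$, we may multiply $G_{i,w}$ by $(M_tM'_{t'})^{-1}$. So we assume that $G_{i,w}$ restricts exactly to $H_t$ and $H'_{t'}$. We write $\Phi_{i,w}$ for $\Phi_{G_{i,w}}$.

A \emph{state} consists of a point $w_p$ in the base of each bridge and a smooth function $f_e$ on each $K_e$. It determines on $K_e$ the function
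$$\textstyle\Phi=\chi f_e+\sum\chi_i\Phi_{i,w_p}.$$
The state of $X_t$ is given by $w_p=(\beta(t),0)$ and $f_e=\Phi_{H_t}$, and the state of $X'_t$ is defined similarly. Fix metrics. A state is \emph{$\theta$-good} if $|w_p|<\theta$, $\|f_e\|_{C^1}<\theta$, and
\begin{equation}\label{good}
|\db\Phi|<\theta\,\bigl(|\Phi|^{1/2}+|\partial\Phi|\bigr)\quad\text{on every }K_e .
\end{equation}
This is an open condition.

\begin{lem}\label{glue}
Let $\theta$ be small and let $0<t<\theta$. If the states of $X_t$ and $X'_t$ are joined by a path of $\theta$-good states, then $\X$ and $\X'$ are symplectically isotopic.
\end{lem}

\begin{proof}
Let $\lambda\in[0,1]$ be the parameter of the path. In this proof $o(1)$ refers to $\theta\to0$, and is uniform in all the data.

\emph{The tubes.} Put
$$\textstyle\tilde G=\chi\,\bigl((1-\lambda)H_t+\lambda H'_t\bigr)+\sum\chi_iG_{i,w_p},\qquad
G=\tilde G+(\Phi_{\tilde G}-\Phi,\,0).$$
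Then $\Phi_G=\Phi$, and $G=G_{i,w_p}$ where $\chi_i=1$. Also $G=H_t$ for $\lambda=0$, and $G=H'_t$ for $\lambda=1$.

The map $\tilde G$ tends to $G_0$ with all derivatives. Locally over $K$, use its last $N-n-1$ components as fibre coordinates. Complete them by coordinates $x\in\C^n$, translated so as to vanish at the critical point. These coordinate systems tend to fixed holomorphic ones. In them $\{G=0\}$ is given by the vanishing of the last $N-n-1$ coordinates and of
$$F(z,x)=Q(z,x)-\Phi(z).$$
Here $Q$ is holomorphic in $x$, vanishes to second order at $x=0$ with uniformly nondegenerate Hessian, and tends to a holomorphic function. Since the tube is thin, there is a constant $C$ with
$$|Q|+|\partial_zQ|\leq C|x|^2,\qquad|\db_zQ|\leq o(1)|x|^2,\qquad|x|\leq C|\partial_xQ| .$$
On $\{F=0\}$ we have $|\Phi|\leq C|x|^2$. So (\ref{good}) gives, for another constant $C'$,
$$0<|x|+|\partial\Phi|\leq C'|\partial F|,\qquad|\db F|\leq o(1)\,\bigl(|x|+|\partial\Phi|\bigr).$$
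Thus $\{G=0\}$ is smooth, and its tangent spaces are within $o(1)$ of complex subspaces.

\emph{The balls.} Let $\Omega_p$ be the open set of those small $w$ for which $Y_w$ is smooth at all points of $\partial U_p$. The path $w_p(\lambda)$ lies in $\Omega_p$. Indeed, the previous step applies inside the tubes, and the rest of $\partial U_p$ lies in a compact set disjoint from $\Sing X_0$.

The singular points of the fibres form an analytic subset of $U_p\times\Omega_p$ which is proper over $\Omega_p$. By Remmert's theorem its image $\Sigma$ is analytic, and it does not contain the ends of the path. Since $\Omega_p$ is normal, $\Sigma$ is nowhere dense in the component containing the path, and disconnects no connected open subset of that component. After an arbitrarily small perturbation with fixed ends, the path therefore avoids $\Sigma$. The states remain $\theta$-good, and we apply the previous step to the perturbed path.

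Let $\mathcal N$ be the union of the balls and of the interiors of the tubes. It is a neighbourhood of $\Sing X_0$. The complex manifolds $Y_{w_p}\cap U_p$ and the manifolds $\{G=0\}$ agree on overlaps, so they form a closed submanifold $R_\lambda$ of $\mathcal N$.

\emph{The exterior.} Choose a cut-off function $\psi$ with compact support in $\mathcal N$, equal to $1$ near $\Sing X_0$. Outside a smaller neighbourhood of $\Sing X_0$, fix a differentiable tubular neighbourhood of $X_0$. In it $X_t$ and $X'_t$ are the graphs of normal fields $n_t$ and $n'_t$. Near the support of $\psi$, the manifold $R_\lambda$ is the graph of a normal field $n_\lambda^R$. All these fields are $o(1)$ in $C^1$. The graph of
$$\psi\, n^R_\lambda+(1-\psi)\bigl((1-\lambda)n_t+\lambda n'_t\bigr)$$
fits together with the part of $R_\lambda$ near $\Sing X_0$ into a compact submanifold of $\PP^N$.

These submanifolds vary continuously from $X_t$ to $X'_t$. Their tangent spaces are within $o(1)$ of complex subspaces, so $FS$ is symplectic on them. We make the path smooth by a small perturbation. Finally, the two given families join $X_t$ to $X$ and $X'_t$ to $X'$.
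\end{proof}

We shall check goodness by the following observation.

\medskip
\noindent$(*)$ \emph{Let $S$ vary in a $C^1$-compact set of restrictions to $K$ of positive functions. If $\epsilon>0$ and $\|\Phi/\epsilon-S\|_{C^1}$ are small enough, then $\Phi$ satisfies (\ref{good}).}
\medskip

Indeed, divide (\ref{good}) by $\epsilon$. A sequence of counterexamples would give in the limit a point where $S=0$ and $|\db S|\geq\theta|\partial S|$. This contradicts positivity.

\begin{proof}[Proof of Proposition \ref{crit}]
Fix $\theta$ as in Lemma \ref{glue}. We shall choose first a small $\eta>0$, and then a much smaller $t>0$.

\emph{Step 1: leaving $X_t$.} For $0\leq r\leq\eta$ put
$$\textstyle s_p(r)=r\exp\bigl(\sum_j\omega_{p,j}(r/t^j)\bigr).$$
For $t$ small, the finitely many nonzero summands have disjoint supports, contained in $(0,\eta)$. Choose a continuous path $w_p(r)=(\beta(t),a(r))$ with $a(0)=0$ along which $s=s_p(r)$. At a pinch point this amounts to choosing a continuous square root $A(r)$ of $\alpha(t)^2+s_p(r)$.

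On a component $e$ of order $\nu$, take cut-off functions $\psi_i$ with disjoint supports, equal to $1$ on the $\rho$-discs. Writing $p$ for the point under $i$, put
$$S_r=\sigma_{r/t^\nu}\exp\Bigl(\sum_i\psi_i\sum_{j<\nu}\omega_{p,j}(r/t^j)\Bigr),\qquad
f_e(r)=(t^\nu+r)S_r+\Phi_{H_t}-t^\nu\delta .$$
For $r=0$ this is the state of $X_t$. The $S_r$ lie in a compact set of positive functions which does not depend on $t$ or $\eta$.

On $K_i$ we have, uniformly in $r$ as $t\to0$,
$$\frac{t^\nu\delta+s_p(r)v_i}{t^\nu+r}=S_r+o(1).$$
By (\ref{model}) the two sides are equal, unless $r/t^j$ lies in the support of $\omega_{p,j}$ for some $j\neq\nu$. If $j<\nu$, then $t^\nu/r\to0$ and both sides are $\exp(\omega_{p,j}(r/t^j))\,v_i+o(1)$. If $j>\nu$, then $r/t^\nu\to0$ and both sides are $\delta+o(1)$.

Combining this with (\ref{key}), we get $\Phi=(t^\nu+r)(S_r+o(1))$ in $C^1(K)$, as $t,\eta\to0$. By $(*)$, all these states are $\theta$-good.

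\emph{Step 2: the limit states.} Fix $\eta$. As $t\to0$, the state with $r=\eta$ approaches the finite set of \emph{limit states}. These have $f_e=\eta\sigma_\infty$, with $w_p=(0,\eta)$ for ordinary bridges and $w_p=(0,\pm\sqrt\eta)$ at pinch points. By (\ref{key}) with $t=0$ and by $(*)$, they are $\theta$-good if $\eta$ is small. Goodness is open, and the space of states is locally path connected. So for $t$ small the path of Step 1 can be continued to a limit state. The same holds for $X'_t$.

\emph{Step 3: comparing the limit states.} Keep the $w_p$ fixed, and let $f_e$ be $\eta$ times the homotopy from $\sigma_\infty$ to $\sigma'_\infty$ given by Lemma \ref{models}. As in Step 2, these states are $\theta$-good. It remains to match the signs at the pinch points.

Suppose that the pinch point $p$ lies on a component with $\mu^*(e)>0$. By Lemma \ref{zeros} there is a loop of positive functions, based at $\sigma_\infty$, which equals $\exp(\sqrt{-1}\,\vartheta)v_i$, $0\leq\vartheta\leq2\pi$, on the $\rho$-disc at $p$, and is constant on the other $\rho$-discs. (These finitely many loops are fixed in advance, together with $\rho$.) Let $f_e$ be $\eta$ times this loop, and let $w_p=(0,\pm\sqrt\eta\,\exp(\sqrt{-1}\,\vartheta/2))$. By (\ref{key}) and $(*)$ this is a path of $\theta$-good states, and it changes only the sign at $p$.

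Otherwise $p$ lies on a doubly rigid component. By (\ref{alpha}), the number $A(r)^2/(t^\nu+r)$ differs by $o(1)$ from the value of the path (\ref{log}) at $r/t^\nu$. By c), its square root $A(r)/\sqrt{t^\nu+r}$ starts near $\exp(\Lambda_i/2)$, so it ends near $1$. The sign at $p$ is therefore $+$, for both smoothings.

We have joined the states of $X_t$ and $X'_t$ through $\theta$-good states, and Lemma \ref{glue} applies.
\end{proof}

\subsection*{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
By 1) we can choose the ordinary bridges with $\ord v_i\leq c(p)$. At pinch points $\ord v_i=-1$. Hence $\mu^*(e)\geq\mu(e)\geq0$, and $\mu^*(e)>0$ if $e$ contains a pinch point. By (\ref{sum}), a doubly rigid component has $\mu(e)=0$ and contains no pinch point. So we only need logarithms satisfying a) and b) of Proposition \ref{crit}.

We require $\Lambda'_i-\Lambda_i$ to be the principal logarithm of $\kappa_e=u'_i(0)/u_i(0)$. Then a) holds, and each $p$ can be treated separately.

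Form a bipartite graph with one edge for each puncture $i$ over $p$ on a doubly rigid component. This edge joins a vertex $(\nu_e,u_i(0))$ of the first kind to a vertex $(\nu'_e,u'_i(0))$ of the second kind. We must attach logarithms to the vertices, with prescribed differences along the edges. Parallel edges prescribe the same difference, so we identify them. If at most three edges remain, the graph has no cycle, and the logarithms can be chosen one after another.

By 3), the only case left is $x_1x_2=x_3x_4=0$, where $\T=\hol/(x_1,x_2)\oplus\hol/(x_3,x_4)$. Modulo any given power of $t$, the family $\X$ can be written as
$$x_1x_2=f_0(t)+f_3(x_3,t)+f_4(x_4,t),\qquad x_3x_4=f(x_1,x_2,t).$$
Here all terms on the right vanish for $t=0$, and $f_3(0,t)=f_4(0,t)=0$.

Along the $x_3$-axis we eliminate $x_4=f/x_3$. Modulo the given power of $t$, the critical value of $x_1x_2-f_4(f/x_3,t)$ is a polynomial in $1/x_3$ without constant term. So the constant Laurent coefficient of $\Phi$ is $f_0(t)$. The same holds along the $x_4$-axis.

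Since $c(p)=0$, the Kodaira--Spencer class of the bridge has the same nonzero value at the origin on these two axes. Hence, if $m_i=0$ on both axes, they have the same pair $(\nu_e,u_i(0))$. The same argument applies to $\X'$, and to the other two axes. So at most two edges remain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lci}]
Hypotheses 1) and 2) hold by Proposition \ref{defect}. A non-normal Gorenstein semi-log-canonical point is a crossing point, a pinch point or a degenerate cusp (\cite{k-sb}, Theorem 4.21).

A degenerate cusp of multiplicity $m$ has embedding dimension $\max(3,m)$, and its double curve has at most $m$ branches. For $m\geq3$ it has $m$ branches only if it is a cycle of $m$ coordinate planes (cf.\ \cite{st}, Section 3). A complete intersection of embedding dimension $m$ has multiplicity at least $2^{m-2}$, so here $m\leq4$. The cycle of four coordinate planes is $x_1x_2=x_3x_4=0$. Hence 3) holds.
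\end{proof}

\begin{proof}[Proof of Theorem \ref{slt}]
The $\Q$-Gorenstein smoothings of a quotient singularity are all induced from one family with smooth base (\cite{k-sb}, 3.7--3.9). This gives bridges at the isolated singular points.

At an orbifold crossing, a $\Q$-Gorenstein smoothing is the quotient of an equivariant deformation of the index one cover (\cite{ha}, Section 3). By the equivariant Morse lemma this deformation is $xy=\gamma(z^\ell,t)$. The quotient of
$$xy=\gamma(z^\ell,t)+\gamma'(z^\ell,t')+a$$
is an ordinary bridge. For this bridge $u_i$ is the leading coefficient of $\gamma$, so $m_i\geq0$. With $\ell=1$ this includes the crossing points in $P$. We saw that $m_i\geq0$ at pinch points too. By (\ref{sum}), $\mu^*(e)\geq0$ always, and $\mu^*(e)=0$ if and only if $e$ is doubly rigid.

We claim that $\mu^*(e)=\tilde e^{\,2}+2k(e)$. Let $N_{\tilde e}$ be the orbifold normal bundle of $\tilde e$, and let $\iota$ be the involution of the double cover $\tilde e\to e$. Over the crossing points $L_e$ pulls back to $N_{\tilde e}\otimes\iota^*N_{\tilde e}$, and the deformation $xy=a$ corresponds to $\partial_x\otimes\partial_y$. Thus $v_i$ is a generator at the orbifold crossings.

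At a pinch point the normalization is given by $z=\zeta^2$, $x=\zeta y$. Each factor of $x^2-zy^2=(x-\zeta y)(x+\zeta y)$ restricts to $\pm2\zeta y$ on the sheet where it is not zero. So the deformation of the equation by a constant has a double pole in $N_{\tilde e}\otimes\iota^*N_{\tilde e}$, and $v=-1/(4z)$ has a pole of order four. Taking degrees gives $2\mu^*(e)=2\tilde e^{\,2}+4k(e)$, as claimed.

Only one puncture lies over each point, so b) of Proposition \ref{crit} is automatic. On a doubly rigid component without pinch points, a) can clearly be met. The other doubly rigid components are exactly the exceptional ones.

Let $e$ be exceptional. Fix coordinates on $X_0$ at its pinch points, and for each smoothing fix the functions $\alpha$ there. Their leading coefficients $\alpha_p$ are nonzero by (\ref{alpha}), and define a point $(\alpha_p)\in\PP^{k(e)-1}$. The divisor of $\delta_e$ is the same for all $\Q$-Gorenstein smoothings. So the numbers $\alpha_p^2=u_i(0)$ are determined up to a common factor, and the point $(\alpha_p)$ takes at most $2^{k(e)-1}$ values.

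Suppose that $\X$ and $\X'$ give the same point for every exceptional $e$. Write $\alpha'_p=\exp(\Lambda/2)\alpha_p$, so that $\Lambda$ is a logarithm of $\kappa_e$. Take $\Lambda_i=2\log\alpha_p$ at the pinch points, take any logarithm at the other punctures of $e$, and put $\Lambda'_i=\Lambda_i+\Lambda$. Then a) and c) hold, and the two smoothings are symplectically isotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moving}]
We carry out the same construction with a parameter $\tau$, which varies in a thin simply connected neighbourhood of $[0,1]$ in $\Delta$.

By local triviality, the normalized double curves of the $Z_\tau$ form smooth families, and the singular points other than crossing points form disjoint holomorphic sections. We add further disjoint sections of the double curve, by complexifying real analytic arcs. We do this so that the resulting sets $P_\tau$ meet every component, $P_0$ contains the zeros of the $\delta_e$, and $P_1$ contains those of the $\delta'_e$.

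By local triviality and Theorem B, near each section $\partial/\partial\tau$ lifts to a holomorphic vector field on $\PP^N\times\Delta$ which is tangent to $\mathcal Z$ and to the section. Its flow identifies the germs $(\PP^N,Z_\tau,p_\tau)$. We use it to carry the germs of $\X'$ to $X_0$, where we choose bridges as in the proof of Theorem \ref{main}. We then use it to carry the bridges, discs and balls to all $\tau$. The numbers $\mu^*(e)$ are positive and independent of $\tau$.

The union of the curves $E^\circ_\tau$ is a Stein surface with the homotopy type of a graph, so holomorphic vector bundles on it are trivial by the Oka--Grauert principle. The trivializations of $L_e$, the tubes and the equations $G_0$, $G_{i,w}$ can therefore be chosen as before, holomorphically in $\tau$.

A state now includes a value $\tau\in[0,1]$, and the estimates in Lemma \ref{glue} are uniform in $\tau$. In the proof of that lemma we modify the linear interpolation from $H_t,n_t$ to $H'_t,n'_t$ as follows. While $\tau=0$ we interpolate from $H_t,n_t$ to $G_0,0$. While $\tau$ moves we use $G_0,0$. When $\tau=1$ we interpolate to $H'_t,n'_t$.

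Steps 1 and 2 of the proof of Proposition \ref{crit} join $X_t$ to a limit state with $\tau=0$, and $X'_t$ to a limit state with $\tau=1$. Transport $\sigma_\infty$ from $\tau=0$ to $\tau=1$ by a smooth trivialization of the family of pairs $(E_\tau,L_e)$. We choose it to be given by the flow on the $\rho$-discs, and to be holomorphic on the curves near the zeros of $\sigma_\infty$. The transported functions are positive. Keeping the $w_p$ fixed, we get by $(*)$ a path of $\theta$-good states. At $\tau=1$, Lemma \ref{zeros} joins the transported function to $\sigma'_\infty$, and Step 3 matches the signs at the pinch points.
\end{proof}

\section{Application to moduli of stable surfaces.}

A smooth surface with ample canonical bundle has a canonical symplectic structure, invariant under deformation. It is $1/m$ times the pull back of $FS$ by an $m$-canonical embedding (\cite{cat02}, Theorem 1.3). Our results restrict the stable surfaces at which families with different canonical symplectic structures can meet.

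\begin{cor}
Let $X_0$ be a stable surface, and consider the general fibres of its $\Q$-Gorenstein smoothings, with their canonical symplectic structures.

a) They are all symplectomorphic if $X_0$ is l.c.i.\ and $d(e)\geq0$ for all $e$.

b) If $X_0$ is semi-log-terminal, they form at most $\prod2^{k(e)-1}$ symplectomorphism classes, the product being taken over the exceptional components. In particular they are all symplectomorphic if $X_0$ has no pinch points.
\end{cor}

\begin{proof}
Given finitely many $\Q$-Gorenstein smoothings, choose $m$ such that $mK$ is Cartier on their total spaces, and is very ample with vanishing $H^1$ on $X_0$. After shrinking the discs, a fixed basis of $H^0(X_0,mK)$ extends to each family. It embeds all of them in $\PP^N\times\Delta$ with the same central fibre. The other fibres are $m$-canonically embedded, so $FS/m$ is their canonical symplectic form. Now apply Corollary \ref{lci} and Theorem \ref{slt}.
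\end{proof}

\begin{thebibliography}{Cat02}

\bibitem[AAK]{aak} A. Akhmedov, D. Auroux, L. Katzarkov, \emph{Canonical symplectic forms on Horikawa surfaces}, arXiv:2612.00600.

\bibitem[Cat02]{cat02} F. Catanese, \emph{Symplectic structures of algebraic surfaces and deformation}, arXiv:math/0207254.

\bibitem[Cat09]{cat09} F. Catanese, \emph{Canonical symplectic structures and deformations of algebraic surfaces}, Commun. Contemp. Math. 11 (2009); arXiv:math/0608110.

\bibitem[Don]{don} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

\bibitem[FFP]{ffp} B. Fantechi, M. Franciosi, R. Pardini, \emph{Deformations of semi-smooth varieties}, arXiv:2010.02296.

\bibitem[For]{for} F. Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, second edition, Springer, 2017.

\bibitem[Fr]{fr} R. Friedman, \emph{Global smoothings of varieties with normal crossings}, Ann. of Math. 118 (1983), 75--114.

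\bibitem[Go]{go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

\bibitem[GLS]{gls} G.-M. Greuel, C. Lossen, E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem[Ha]{ha} P. Hacking, \emph{Compact moduli of plane curves}, Duke Math. J. 124 (2004), 213--257.

\bibitem[KSB]{k-sb} J. Koll\'ar, N. I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988), 299--338.

\bibitem[Man]{man} M. Manetti, \emph{On the moduli space of diffeomorphic algebraic surfaces}, Invent. Math. 143 (2001), 29--76.

\bibitem[RR]{r-r} J. Rana, S. Rollenske, \emph{Standard stable Horikawa surfaces}, arXiv:2211.12059.

\bibitem[St]{st} J. Stevens, \emph{Degenerations of elliptic curves and cusp singularities}, arXiv:alg-geom/9512014.

\bibitem[TMZ]{tmz} M. Farajzadeh Tehrani, M. McLean, A. Zinger, \emph{The smoothability of normal crossings symplectic varieties}, arXiv:1410.2573.

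\bibitem[Tz]{tz} N. Tziolas, \emph{Smoothings of schemes with non-isolated singularities}, arXiv:0808.0436.

\end{thebibliography}

\end{document}
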